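\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}

\title{Instability of the spectral gap in the thermodynamic limit:\\ Systems with a unique ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spectral gap above a unique infinite volume ground state need not be stable. We construct a translation invariant spin system on $\Z^2$ with exponentially decaying interactions that has exactly one ground state, a product state whose GNS Hamiltonian has a gap of size at least one. Under a constant on-site potential of strength $\epsi$, the gaps of all ground states tend to zero as $\epsi\downarrow0$. Moreover, there are arbitrarily weak on-site potentials for which every ground state is gapless. Hence, in every dimension $d\ge2$, the interactions with a unique gapped ground state do not form an open set.
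\end{abstract}

\section{Introduction}

We give a negative answer to the following question about quantum spin systems on $\Z^d$, $d\ge2$. Suppose that a translation invariant, exponentially decaying interaction has only one ground state in infinite volume, and that the GNS Hamiltonian of this state has a spectral gap. Does the gap survive all sufficiently weak local perturbations?

Uniqueness and a gap in the bulk are the standing hypotheses of the theorem on automorphic equivalence in \cite{MO} and of the adiabatic theorem of Henheik and Teufel \cite{HT}. There they are imposed along a whole path of Hamiltonians, and it is tempting to regard them as an open condition. A gap alone is not one: at a first order transition each of the coexisting phases may be gapped, while a weak field removes all but one of them. Uniqueness excludes coexistence. It also excludes interfaces, defects and any other state whose energy cannot be lowered locally.

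Our result can be summarised as follows. Let $q_z$ be the projection onto the non-vacuum states at the site $z=(x,y)\in\Z^2$. We construct a Hamiltonian $H$ whose only ground state is the vacuum and whose gap is at least one. Nevertheless,
\[
\sup\Big\{\gap(\varphi):\ \varphi\text{ is a ground state of }H-\epsi\sum_z q_z\Big\}\longrightarrow0\qquad\text{as }\epsi\downarrow0,
\]
and for every $\epsi>0$ all ground states of $H-\epsi\sum_z(1+|y|)^{-1}q_z$ are gapless. This cannot happen for a classical interaction whose only ground state is the empty configuration. If that configuration failed to be a ground state for arbitrarily small $\epsi$, one could centre a perturbed ground state at an occupied site and pass to a limit.

The known stability theorems assume more than uniqueness and a gap. They concern perturbations of classical systems \cite{Ya}, of free fermions \cite{DS}, or of frustration free models with local topological quantum order \cite{BHM,MZ}. The last approach was adapted to a gap in the bulk in \cite{NSY}, and \cite{JNY} contains a recent application. Unstable gaps are known as well. In the chain of Michalakis and Zwolak \cite{MZ} the competing state has the same energy density as the ground state, so it survives as a second ground state of the infinite system. The instabilities found in \cite{CL,Xu} for models with an undecidable gap also come from a competing sector. To our knowledge, no unstable translation invariant example with a unique infinite volume ground state was known.

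The excitations of our model are directed strings. Each finite string costs at least one unit of energy, which produces the gap. The energy per unit length is tuned to zero, which produces the instability. A classical string without tension would be a second ground state. Our strings are XX chains, and their zero point motion is so large that an infinite string has no ground state at a finite distance from the origin. The physical ingredients are familiar: strings entering at a commensurate--incommensurate transition \cite{PT}, quantum lattice strings and their roughness \cite{Es,Za}, and infrared fluctuations in $1+1$ dimensions \cite{Co}. We also use the solution of the XX chain and the slow twist of Lieb, Schultz and Mattis \cite{LSM}. The ground states of a single such chain were classified in \cite{AM}.

Like \cite{HT}, we work in the bulk only. In one step the Liouvillian is inverted in the GNS representation, with no reference to finite volume spectra. Applied to the number of strings crossing a row, this shows that a gap is incompatible with a small but non-zero density of strings. As in \cite{HT}, we also modify the infinite system on an inner scale and remove an outer cutoff first. The main new difficulty is uniqueness, since infinitely many strings might hold each other in place. We exclude this by showing that a small fraction of them can be deleted to make room for the others.

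One diagonal term of our Hamiltonian has infinite range and decays exponentially. We do not know whether there is an example of strictly finite range, and we make no claim for $d=1$.

The model is defined in Section~\ref{sec:frame}. Sections~\ref{sec:unpert} and~\ref{sec:pert} state the results for the unperturbed and the perturbed system, and Section~\ref{sec:proofs} proves them. Two appendices contain the estimates on XX chains and on local modifications of strings.

\section{The mathematical framework}\label{sec:frame}

\subsection{The lattice, observables and ground states}

Each site $z=(x,y)\in\Z^2$ carries the space $\mathbb{C}^5$, with an orthonormal basis indexed by $Q=\{\emptyset\}\cup\{0,1\}^2$. We call $\Z\times\{y\}$ the \emph{row} $y$. A \emph{configuration} is an element $\sigma\in Q^{\Z^2}$, and functions of finitely many $\sigma_z$ are identified with diagonal local operators. The \emph{vacuum} $\omega_0$ is the product state with $\sigma_z=\emptyset$ for all $z$.

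Our Hamiltonians are formal sums of local terms with exponentially decaying norms, so the Liouvillian $\mathcal{L}_H(A)=[H,A]$ is defined on local $A$. A state $\varphi$ on the quasi-local algebra is a \emph{ground state} if
\begin{equation}\label{eq:gs}
\varphi(A^*[H,A])\ge0\qquad\text{for all local }A.
\end{equation}
We use the following standard facts \cite{BR}. Ground states exist and satisfy $\varphi([H,A])=0$. In the GNS representation, which we suppress in the notation, the dynamics is generated by an operator $H_\varphi\ge0$ that annihilates the cyclic vector $\Omega$. Every unit vector in $\ker H_\varphi$ defines a ground state. If there is only one ground state, then it is pure and $\ker H_\varphi=\mathbb{C}\Omega$. We set
\[
\gap(\varphi):=\sup\{g\ge0:\ \operatorname{spec}(H_\varphi)\cap(0,g)=\emptyset\}.
\]

\subsection{Strings and moves}

If $\sigma_z=(n^1,n^2)$, we draw a \emph{link} from $z$ to $z+(n^1-n^2,1)$ and say that it lies in the row of $z$. The end points of links are called \emph{vertices}. Let $q_z$ indicate that a link starts at $z$, and let $v_z$ indicate that $z$ is a vertex. Let $e_z$ indicate that $z$ is an \emph{end}, that is, a vertex without an incoming or without an outgoing link.

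A configuration is \emph{admissible} if distinct vertices in the same row have distance at least $3$. Equivalently,
\[
d_z:=v_z\,(v_{z+(1,0)}+v_{z+(2,0)})
\]
vanishes for all $z$. The links then form disjoint, non-crossing paths, which we call \emph{strings}. Erasing links preserves admissibility.

A string has links in the rows $y$ of some interval $I$, and its vertices $(x(y),y)$ satisfy
\[
x(y+1)-x(y)=n^1_y-n^2_y .
\]
We regard $n^i_y$ as the occupation number of the site $(y,i)$ of a graph, the \emph{ladder} of the string. The ladder has edges between $(y,i)$ and $(y+1,i)$, which form its two \emph{legs}. In addition there is one \emph{rung} between $(y,1)$ and $(y,2)$ at each end of the string. Thus the ladder of a finite string is a ring of $2|I|$ sites, that of a half-infinite string is one infinite line, and that of a bi-infinite string consists of two infinite lines.

A \emph{move} exchanges two different occupation numbers along an edge of the ladder. It displaces one vertex, by $\pm1$ for an edge of a leg and by $\pm2$ for a rung, and leaves all other vertices in place. This rule involves only the links attached to the moving vertex. It therefore makes sense in any configuration in which that vertex has at most one incoming link. The move is \emph{permitted} if no other vertex of the row lies within distance $2$ of the old or the new position, and we then write $\sigma\to\sigma'$. This relation is symmetric, each vertex has at most two moves, and permitted moves preserve every $d_z$.

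\subsection{The Hamiltonian}

Let $T=\sum_{\sigma\to\sigma'}|\sigma'\rangle\langle\sigma|$, which is a sum of translates of one local operator, and let
\[
V=\sum_y\sum_{x<x'}\e^{-(x'-x)}\,v_{(x,y)}\,v_{(x',y)}
\]
be a repulsion between vertices in the same row. We define
\begin{equation}\label{eq:H}
H:=-T+\frac4\pi\sum_zq_z+2\sum_ze_z+V+J\sum_zd_z .
\end{equation}
Here $J:=8C_0+1$, where $C_0$ bounds the sum of the norms of all terms, other than the $Jd_z$, whose support contains a given site.

For a line segment or a ring, the \emph{XX energy} is the operator
\[
h=-\sum_{\text{edges }\{m,m'\}}\big(S^+_mS^-_{m'}+S^-_mS^+_{m'}\big)+\frac2\pi\,\#\{\text{sites}\},
\]
where $S^\pm$ raise and lower the occupation number. On a single string, the first two terms of \eqref{eq:H} act as the XX energy of its ladder. The constant $2/\pi$ cancels the ground state energy per site, so the strings have no tension.

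\section{The infinite system with a unique gapped ground state}\label{sec:unpert}

We consider the following two properties of a Hamiltonian, which correspond to the assumptions (G1) and (G2) of \cite{HT}.
\begin{itemize}
\item[(G1)] \textbf{Uniqueness.} There is exactly one ground state $\varphi$.
\item[(G2)] \textbf{Gap.} This state satisfies $\gap(\varphi)>0$.
\end{itemize}
We stress that (G1) refers to all solutions of \eqref{eq:gs}, with no assumption of periodicity or of a particular boundary condition.

\begin{thm}[Unique gapped ground state]\label{thm:unique}
The translation invariant Hamiltonian \eqref{eq:H} has the following properties.
\begin{enumerate}
\item The vacuum $\omega_0$ is a ground state, and $\gap(\omega_0)\ge1$.
\item For every finite $B\subset\Z^2$, the compression $H_B$ of $H$ to the configurations that are empty outside $B$ has a non-degenerate ground state and a gap of size at least $1$.
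\item There is no ground state other than $\omega_0$.
\end{enumerate}
\end{thm}

\section{The perturbed system}\label{sec:pert}

For a bounded function $w:\Z^2\to\mathbb{R}$ let $H_w:=H-\sum_zw(z)q_z$. We write $H_\epsi$ if $w\equiv\epsi$.

\begin{thm}[Instability of the gap]\label{thm:unstable}\leavevmode
\begin{enumerate}
\item The supremum of $\gap(\varphi)$ over all ground states $\varphi$ of $H_\epsi$ tends to $0$ as $\epsi\downarrow0$.
\item For all sufficiently small $\epsi>0$, the Hamiltonian $H_\epsi$ violates (G1) or (G2).
\item Let $\epsi>0$ and $w(x,y)=\epsi/(1+|y|)$. Then every ground state $\varphi$ of $H_w$ has $\gap(\varphi)=0$.
\end{enumerate}
\end{thm}

Both theorems extend to $\Z^d$, $d>2$, by taking uncoupled parallel planes. The restriction of a ground state to a plane is a ground state of that plane, and the proof of Theorem~\ref{thm:unstable} treats each row separately.

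The vacuum is exactly stationary under every $H_w$. It thus plays the role of the non-equilibrium almost-stationary state of \cite{HT}. Theorem~\ref{thm:unstable} shows that such states cannot in general be replaced by gapped ground states, even for bounded on-site perturbations.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the theorem on uniqueness}

We fix a ground state $\varphi$ of $H$ and write $\PP$ and $\EE$ for the law of the configuration in $\varphi$. Translates of $\varphi$ are ground states, so any statement proved for row $0$ holds in every row. The letter $C$ denotes constants that depend only on the model. We exclude in turn inadmissible configurations, finite strings, half-infinite strings and bi-infinite strings, using two tools.

The first tool is a version of the IMS localisation formula. A \emph{weight} is a local function $f$ with values in $[0,1]$. A \emph{surgery} with weight $f$ is a finite family of local operators $A_i$ with $\sum_iA_i^*A_i=f^2$. Its \emph{cost}
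\[
\Delta:=\sum_i\varphi(A_i^*[H,A_i])-\varphi(f[H,f])
\]
is the total energy of the vectors $A_i\Omega$ minus the energy of $f\Omega$.

\begin{lem}[Cost of a surgery]\label{lem:cost}
Every surgery with weight $f$ satisfies
\[
\Delta\ge-\Dir(f),\qquad\text{where}\quad \Dir(f):=\tfrac12\,\EE\sum_{\sigma':\,\sigma\to\sigma'}\big(f(\sigma')-f(\sigma)\big)^2 .
\]
\end{lem}
\begin{proof}
The sum in $\Delta$ is non-negative by \eqref{eq:gs}. Stationarity gives $\varphi(f[H,f])=\frac12\varphi([f,[H,f]])$. The double commutator has the matrix elements $(f(\sigma')-f(\sigma))^2$ for $\sigma\to\sigma'$ and no others. Now use $|\varphi(|\sigma'\rangle\langle\sigma|)|\le\frac12(\PP(\sigma)+\PP(\sigma'))$ for configurations in a finite box.
\end{proof}

Note that $\Dir(ff')\le2\Dir(f)+2\Dir(f')$. Local properties that hold almost surely and are preserved by moves can be included in a weight without changing $\Dir$, and we do so tacitly.

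The second tool is the \emph{free picture}. Consider a set of admissible configurations in each of which some strings are singled out and numbered, such that moves within the set respect the numbering. A configuration is then a list of the numbered strings and the remaining links. Vectors supported on the set thus become vectors in a tensor product with one factor for each numbered string. A move that connects two admissible configurations is always permitted. Hence, on such vectors, the quadratic form of $-T+\frac4\pi\sum q_z$ equals that of $\sum_kh_k+h_{\rm rest}$, where $h_k$ is the unconstrained XX energy of string $k$ and $h_{\rm rest}$ acts on the remaining links. We use this inside finite boxes, with the exterior as a further tensor factor.

\step{(a) The gap and admissibility}
By Lemma~\ref{lem:ring}, the XX energy of a finite string is at least $-3/2$. Its two ends contribute $4$. By the free picture,
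\begin{equation}\label{eq:lower}
H\ge V+\#\{\text{strings}\}\qquad\text{on finite admissible configurations.}
\end{equation}

Suppose that $d_z\ge1$. Erase the links at $z$ and at the three sites $z+(j,-1)$, $|j|\le1$, using one operator for each configuration of these four sites. This makes $d_z$ zero and increases no $d_{z'}$. The other terms of $H$ change by at most $8C_0$, so the energy decreases by at least $1$. The indicator $f$ of $d_z\ge1$ has $\Dir(f)=0$, and Lemma~\ref{lem:cost} gives $\PP(d_z\ge1)=0$. Hence the configuration is almost surely admissible.

The same operation and induction on $\sum_z d_z$ show that $H\ge1$ on finite inadmissible configurations. The finite configurations span a core for $H_{\omega_0}$, and $H$ annihilates the empty one. Together with \eqref{eq:lower}, this proves parts 1 and 2 of Theorem~\ref{thm:unique}.

\step{(b) Finite strings and the density of vertices}
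Fix a finite interval $I$. Call a string \emph{selected} if its links occupy exactly the rows $I$ and its lower end has $|x|\le X$. Let $n_X$ be the number of selected strings. We erase all of them, with one operator $A_\tau$ for each possible set $\tau$ of erased links.

A move of an unselected string that stays unselected connects two configurations with the same $\tau$. Conversely, if two outputs of $A_\tau$ differ by a move, then so do the two inputs. The contribution of these moves is therefore unchanged. All other moves are lost. Those of selected strings that stay selected, together with the link and end terms of these strings, contribute at least $\EE\,n_X$ by the free picture. Those that change the selection contribute at most $C\,\EE(n_{X+2}-n_{X-2})$ in absolute value. The repulsion can only decrease. Lemma~\ref{lem:cost} with $f=1$ yields
\[
\EE\,n_X\le C\,\EE(n_{X+2}-n_{X-2})\le 8C .
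\]
So the increasing sequence $\EE\,n_X$ converges, its increments tend to zero, and it vanishes identically. Almost surely there are no finite strings.

Next we erase all links in $B=[-3X,3X]^2$. The cost is $-\varphi(H_B)+\mathcal{O}(X)$. By \eqref{eq:lower}, the expected repulsion between the end points of the links in $B$ is at most $CX$. Suppose that $[-X,X]\times\{0\}$ contains at least $\delta X$ vertices. At least half of them lie on strings that are infinite in the same direction. Each of the next $X$ rows in that direction then has at least $\delta X/2$ vertices in $[-2X,2X]$. By convexity, the repulsion is at least $c_\delta X^2$ for large $X$. This event thus has probability $\mathcal{O}(1/X)$, and the expected number of vertices in $[-X,X]\times\{0\}$ is $o(X)$. Consequently, for every $D$,
\begin{equation}\label{eq:sparse}
\liminf_{x\to\pm\infty}p_D(x)=0,\qquad p_D(x):=\PP(\text{row $0$ has a vertex within distance $D$ of $x$}).
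\end{equation}

\step{(c) Marked strings}
To operate on individual strings we need a numbering that moves respect. A \emph{mark} is the indicator $\chi$ of a local event, together with a local choice of a vertex in row $0$ on this event. We require that a move between two configurations of the event carries the chosen vertex to the chosen vertex.

\begin{lem}[Existence of marks]\label{lem:mark}
Let $F(\sigma,x)\in[0,1]$ be a measurable function of a configuration and one of its vertices $(x,0)$, and suppose that $F$ does not vanish almost surely. For every $\epsi>0$ there is a mark with
\[
\Dir(\chi)<\epsi\,\EE[\chi F],
\]
where $F$ is evaluated at the chosen vertex. If $F$ vanishes unless $(x,0)$ is a lower end, the chosen vertex can be taken to be a lower end.
\end{lem}
\begin{proof}
Fix $x_*$ with $c:=\EE[v_{(x_*,0)}F(\cdot,x_*)]>0$, and let $x_0+5<a<x_*<b$. Let $\chi_j$ indicate that row $0$ has no vertex within distance $1$ of $x_0$, and that its $j$-th vertex to the right of $x_0$ lies in $[a,b]$. No move jumps over three sites, so $\chi_j$ is a mark. We have
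\[
\sum_j\Dir(\chi_j)\le C\big(p_3(a)+p_3(b)+(b-a+1)\,p_3(x_0)\big),\qquad
\sum_j\EE[\chi_jF]\ge c-p_3(x_0).
\]
By \eqref{eq:sparse} we can choose first $a,b$ and then $x_0$ so that the first sum is less than $\epsi$ times the second. Then some $\chi_j$ has the required property. Moves preserve the property of being a lower end, so this condition may be added to $\chi_j$.
\end{proof}

Given a mark, we number the strings through row $0$ from left to right, with the number $0$ for the chosen one. Their vertices are $(x_k(y),y)$. If there is no string with number $k>0$, we call it \emph{missing} and regard its distance from all others as infinite. Put
\[
\rho_k(y):=\sum_{x\ne x_k(y)}\e^{-|x-x_k(y)|}\,v_{(x,y)},\qquad\rho_k:=\sum_y\rho_k(y),
\]
with $\rho_k(y)=0$ if string $k$ is missing or has no vertex in row $y$. For a function $f$ defined on $\{\chi=1\}$, let $\Dir_\chi(f)$ be defined like $\Dir(f)$, counting only moves within $\{\chi=1\}$. If $0\le f\le1$, then $\Dir(\chi f)\le\Dir(\chi)+\Dir_\chi(f)$.

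The next proposition, proved in Appendix~\ref{app:surgery}, concerns two situations:
\begin{itemize}
\item[(H)] The chosen vertex is always a lower end, and $k=0$.
\item[(B)] Almost surely all strings are bi-infinite, and $k\ge0$.
\end{itemize}

\begin{prop}[Surgery on marked strings]\label{prop:surgery}
Let $\chi$ be a mark with $\Dir(\chi)\le\EE\chi$.
\begin{enumerate}
\item \textbf{Deletion.} In both situations $\EE[\chi\rho_k]\le C\,\EE\chi$. For every $n$, the XX energy of either leg of string $k$ in the rows $0\le y<n$ has expectation at most $C\,\EE\chi$ in $\chi\Omega$. In situation (B) the same holds for the rows $-n\le y<0$.
\item \textbf{Retraction.} In situation (H), $\EE[\chi\rho_0]\le C\,\Dir(\chi)$.
\item \textbf{Translation.} In situation (B), let $S\subset\{1,\dots,m\}$. Let $\sigma^*$ arise from $\sigma$ by deleting the strings in $S$ and translating each other string $k\in\{1,\dots,m\}$ to the right by a fixed integer $s_k\ge0$. Let $f_Y$ be $[0,1]$-valued functions of the positions of the strings $0,\dots,m$ in the rows $|y|\le Y$, converging pointwise to $f$. Assume that whenever $f_Y>0$, the configuration $\sigma^*$ is admissible in these rows and the order of its strings is unchanged. Then
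\[
\EE\big[\chi f^2\,(V(\sigma)-V(\sigma^*))\big]\le C\Big(|S|\,\EE\chi+\Dir(\chi)+\limsup_{Y\to\infty}\Dir_\chi(f_Y)\Big).
\]
\end{enumerate}
\end{prop}

The difference $V(\sigma)-V(\sigma^*)$ is summed row by row. It is integrable by part 1. The next lemma expresses the roughness of a string.

\begin{lem}[No solitary strings]\label{lem:lone}
Let $E$ be the event that row $0$ contains a lower end or, in situation (B), the event that row $0$ contains a vertex. Suppose that on $E$ the string in question almost surely shares no row with any other vertex. Then $\PP(E)=0$.
\end{lem}

We prove it at the end of this subsection.

\step{(d) Half-infinite strings}
Let $F(\sigma,x)=\min(1,\rho)$ if $(x,0)$ is a lower end, where $\rho$ is the total repulsion between its string and all other vertices. Let $F=0$ otherwise. If $F$ did not vanish almost surely, Lemma~\ref{lem:mark} and Proposition~\ref{prop:surgery}(2) would give
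\[
\EE[\chi F]\le C\,\Dir(\chi)<C\epsi\,\EE[\chi F]
\]
for arbitrarily small $\epsi$, which is impossible. So a string with a lower end shares no row with any other vertex. By Lemma~\ref{lem:lone} there are no lower ends. The rules for strings and moves are invariant under a rotation by $\pi$, and the same argument excludes upper ends. From now on we are in situation (B).

\step{(e) Bi-infinite strings}
Let $\chi$ be a mark with $\Dir(\chi)\le\EE\chi$, and put
\[
R_k:=\sum_y\e^{-(x_{k+1}(y)-x_k(y))},\qquad F:=\e^{-(x_1(0)-x_0(0))}.
\]
We claim that
\begin{equation}\label{eq:claim}
\EE[\chi F]\le C\,\Dir(\chi).
\end{equation}
Given this, Lemma~\ref{lem:mark} shows as in step (d) that almost surely no row contains two vertices. By Lemma~\ref{lem:lone} there are then no vertices at all. Hence $\varphi=\omega_0$, and Theorem~\ref{thm:unique} follows.

To prove \eqref{eq:claim}, fix integers $\lambda\ge3$ and $M\ge1$, and let $K=\lambda M$. By Proposition~\ref{prop:surgery}(1), $\EE[\chi R_k]\le C\,\EE\chi$ for all $k\ge0$.

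\medskip\noindent\textbf{(i) A block of $M$ strings is wide in every row.}
Let $b(y):=x_{K+M+1}(y)-x_K(y)$, and let $\nu$ be the number of rows with $b(y)\le4K$. In each such row, convexity gives
\[
\sum_{k=K}^{K+M}\e^{-(x_{k+1}(y)-x_k(y))}\ge(M+1)\,\e^{-4\lambda}.
\]
Hence $\EE[\chi\nu]\le C\e^{4\lambda}\,\EE\chi$. Let $\Phi$ be $0$ on $(-\infty,2K]$, equal to $1$ on $[3K,\infty]$ and linear in between. Set
\[
f_Y:=\Phi\big(\min_{|y|\le Y}b(y)\big),\qquad f:=\Phi\big(\min_yb(y)\big).
\]
Only moves of the two bounding strings in rows counted by $\nu$ change $f_Y$, and they change it by at most $1/K$. Moreover, $b$ changes by at most $2$ from one row to the next, so $f<1$ implies $\nu\ge K$. Therefore
\begin{equation}\label{eq:room}
r:=\sup_Y\Dir_\chi(f_Y)\le C\e^{4\lambda}K^{-2}\,\EE\chi,\qquad
\EE[\chi(1-f^2)]\le C\e^{4\lambda}K^{-1}\,\EE\chi .
\end{equation}

\medskip\noindent\textbf{(ii) Some pair of neighbours hardly interacts.}
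Delete the strings $K+1,\dots,K+M$ and translate string $k$ by $k$ for $1\le k\le K$. Where $f_Y>0$ we have $b(y)>2K$ for $|y|\le Y$, so the result is admissible in these rows. Among the strings with numbers at most $K$ no distance decreases, and their repulsion drops by at least $(1-\e^{-1})\sum_{k=0}^{K-1}R_k$. Where $f>0$, their repulsion with the strings beyond the deleted block is afterwards at most
\[
C\sum_y\e^{-(b(y)-K)}\le C\sum_y\e^{-b(y)/(M+1)}\le C\sum_{k=K}^{K+M}R_k .
\]
Proposition~\ref{prop:surgery}(3) gives $\sum_{k=0}^{K-1}\EE[\chi f^2R_k]\le C(M\,\EE\chi+r)$. So there is a $k$ with $1\le k<K$ and
\begin{equation}\label{eq:weak}
\EE[\chi f^2R_k]\le C\big(\lambda^{-1}\EE\chi+r\big).
\end{equation}

\medskip\noindent\textbf{(iii) The marked string is relieved.}
For this $k$, translate the strings $1,\dots,k$ by one unit and delete nothing. Use the functions $f_Yf'_Y$, where $f'_Y$ indicates that $x_{k+1}(y)-x_k(y)\ge4$ for all $|y|\le Y$, and let $f'=\lim f'_Y$. The repulsion drops by at least $(1-\e^{-1})F$ across the pair $(0,1)$ and rises by at most $CR_k$ across the pair $(k,k+1)$. Only moves in rows where the latter pair has distance at most $4$ change $f'_Y$. Thus
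\[
\Dir_\chi(f_Yf'_Y)\le2r+C\,\EE[\chi f_Y^2R_k],\qquad\text{and also}\qquad1-f'\le\e^3R_k .
\]
Proposition~\ref{prop:surgery}(3) and \eqref{eq:weak} now yield
\[
\EE[\chi f^2F]\le C\big(\Dir(\chi)+r+\EE[\chi f^2R_k]\big)\le C\big(\Dir(\chi)+r+\lambda^{-1}\EE\chi\big).
\]
Let $M\to\infty$, using \eqref{eq:room}, and then let $\lambda\to\infty$. This proves \eqref{eq:claim}.\qed

\begin{proof}[Proof of Lemma~\ref{lem:lone}]
Suppose that $\PP(E)>0$, and let $\psi$ be the normalised vector $1_E\Omega$. For a half-infinite string, number the ladder by $m\in\Z$, with $m=y$ for $(y,1)$ and $m=-1-y$ for $(y,2)$. For a bi-infinite string use the first leg, with $m=y$. Let $c_m$ be the Jordan--Wigner fermions of this line.

A local operator $O$ on the line that conserves the particle number acts on the string by changing occupation numbers while distant vertices stay fixed. No other vertex is in the way. Summing over the position of the string, we obtain a representation of these operators on a subspace that contains $\psi$. Thus $\psi$ defines a gauge invariant state of the fermions. Let $\Gamma$ be its two-point operator on $\ell^2(\Z)$.

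Restrict $O$ to strings whose position at a fixed distant vertex lies in $[-X,X]$, apply $\varphi([H,\cdot\,])=0$, and let $X\to\infty$. The error from the restriction tends to zero, and only the XX bonds of the line contribute to the commutator. Hence $\Gamma$ commutes with the one-particle Hamiltonian $\mathsf{h}$ of Appendix~\ref{app:XX}.

Next apply Proposition~\ref{prop:surgery}(1) to the mark which requires exactly one vertex in $[-X,X]\times\{0\}$, a lower end in the first case. Let $X\to\infty$ along a sequence on which $\Dir(\chi)\to0$. Such a sequence exists by step (b), since the expected number of vertices in $[-X,X]\times\{0\}$ is $o(X)$. We find that the XX energy of the sites $0\le m<n$ is bounded uniformly in $n$. Lemma~\ref{lem:fermi} gives $\Gamma=P$. As $P$ is a projection, the state is the quasi-free Fermi sea.

The kernel of $P$ is $P_{mm'}=\sin(\pi(m-m')/2)/(\pi(m-m'))$. Put
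\[
B:=\sum_{m=0}^{n}\ \sum_{m'=-n}^{-1}P_{mm'}\,c_m^*c_{m'},\qquad
\beta:=\sum_{m=0}^{n}\ \sum_{m'=-n}^{-1}|P_{mm'}|^2 .
\]
Then $\beta\to\infty$ as $n\to\infty$. By Wick's rule $\langle\psi,B\psi\rangle=\beta$, and both $\|(B-\beta)\psi\|^2$ and $\|(B^*-\beta)\psi\|^2$ are at most $\beta$.

The operator $B$ carries one particle across the bond $\{-1,0\}$. It therefore lowers the position $\xi$ of the vertex in row $0$ by $\kappa$, where $\kappa=2$ for a half-infinite and $\kappa=1$ for a bi-infinite string. Taking the expectation of $\e^{\I\theta\xi}B=\e^{-\I\kappa\theta}B\,\e^{\I\theta\xi}$ gives
\[
\beta\,|1-\e^{-\I\kappa\theta}|\;|\langle\psi,\e^{\I\theta\xi}\psi\rangle|\le2\sqrt\beta .
\]
So the characteristic function of $\xi$ vanishes for all small $\theta\ne0$. This contradicts its continuity at $\theta=0$.
\end{proof}

\subsection{Proof of the theorem on instability}

\step{(a) Long strings and dilute ground states}
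Consider one string with $n$ links whose upper end is held at a given site. The remaining moves form an open XX chain on $2n$ sites. By Lemma~\ref{lem:ring}, its ground state is a finitely supported unit vector $\psi_n$ with
\begin{equation}\label{eq:trial}
\langle\psi_n,H\psi_n\rangle\le7 .
\end{equation}
In particular, $\omega_0$ is not a ground state of $H_\epsi$ for any $\epsi>0$.

Let $\delta(\eta)$ be the supremum of $\varphi(v_0)$ over all ground states of all $H_w$ with $|w(z)|\le\eta$ for $|z|\le1/\eta$. Every weak-$*$ limit point of such states as $\eta\to0$ satisfies \eqref{eq:gs} for $H$. Theorem~\ref{thm:unique} implies that $\delta(\eta)\to0$.

\step{(b) Inverting the Liouvillian on a row}
We claim that there is a constant $c>0$ with the following property. Let $\varphi$ be a ground state of $H_w$ with $\gap(\varphi)\ge g>0$. Suppose that in some row every ground state of $H_w$ has a vertex with probability at most $\delta$ at each site, where $\delta<\min(\frac12,cg^2)$. Then in $\varphi$ this row almost surely has no vertex.

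Let $N$ count the vertices of the row in $[a,b]$, and let $P_0$ project onto $\ker H_\varphi$. Following \cite[Appendix A]{HT}, take a probability density $W$ with $\int|s|W(s)\,ds\le C/g$ whose Fourier transform vanishes outside $(-g,g)$. The inverse of the Liouvillian in the bulk is
\[
\mathcal{I}(A)=\int ds\,W(s)\int_0^sdu\;\e^{\I uH_\varphi}A\,\e^{-\I uH_\varphi}.
\]
By the spectral theorem, $(1-P_0)N\psi=-\I\,\mathcal{I}([H_w,N])\psi$ for $\psi\in\ker H_\varphi$. Moves conserve the number of vertices in a row, so $[H_w,N]$ consists only of the moves across the two ends of $[a,b]$. For unit vectors $\psi\in\ker H_\varphi$ it follows that
\begin{equation}\label{eq:inverse}
\|(1-P_0)N\psi\|^2\le Cg^{-2}\big(p^\psi(a)+p^\psi(b)\big)\le Cg^{-2}\delta ,
\end{equation}
where $p^\psi(x)$ is the probability in $\psi$ of a vertex within distance $2$ of $x$.

Choose $c$ so that the right hand side of \eqref{eq:inverse} is less than $1/16$. Since $N$ has integer spectrum, the spectrum of $N_0:=P_0NP_0$ lies within distance $1/4$ of $\Z$. Adding a site to $[a,b]$ changes $\|N_0\|$ by at most $\delta<1/2$. Starting from the empty interval, we conclude that $\|N_0\|\le1/4$ for all intervals. In particular, the expected number of vertices in the row is finite, and $p^\Omega(x)\to0$ as $|x|\to\infty$. By \eqref{eq:inverse},
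\[
\varphi(N)\le\varphi(N^2)=\|N_0\Omega\|^2+\|(1-P_0)N\Omega\|^2\le\tfrac14\varphi(N)+o(1)
\]
as $[a,b]\nearrow\Z$. This proves the claim.

\step{(c) Conclusion}
Let $\epsi$ be so small that $\delta(\epsi)<1/2$. A ground state of $H_\epsi$ with $c\gap(\varphi)^2>\delta(\epsi)$ would be the vacuum by step (b). This is excluded by step (a). Hence $\gap(\varphi)\le(\delta(\epsi)/c)^{1/2}$, which proves part 1.

For part 2, suppose that $H_\epsi$ has a unique ground state and that it is gapped. This state is pure and translation invariant, so the process $(v_{(x,0)})_{x\in\Z}$ is mixing. Let $\varrho\le\delta(\epsi)<1$ be its density. Since $P_0$ has rank one, the first inequality in \eqref{eq:inverse} shows that the partial sums of the process have bounded variance. We now argue as in \cite{AGL}. A weak limit of Ces\`aro means of the centred partial sums is a real $u\in L^2$ with $v_0-\varrho=u-u\circ\vartheta$, where $\vartheta$ is the shift. Then $\e^{2\pi\I u}$ is an eigenfunction of the shift with eigenvalue $\e^{2\pi\I\varrho}$, and mixing forces $\varrho=0$. So the state is $\omega_0$, which contradicts step (a).

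For part 3, suppose that a ground state of $H_w$ has a positive gap. Since $w(x,y)\to0$ as $y\to\infty$ uniformly in $x$, steps (a) and (b) show that all rows above some row are empty. A local unitary creates the string $\psi_n$ in the rows $y_0\le y<y_0+n$, with $y_0$ well inside the empty region. By \eqref{eq:trial} it changes the energy by at most
\[
7-\epsi\sum_{y=y_0}^{y_0+n-1}\frac1{1+y}.
\]
This is negative for large $n$, which contradicts \eqref{eq:gs}.\qed

\appendix

\section{Estimates for XX chains}\label{app:XX}

The Jordan--Wigner transformation turns an XX chain into free fermions \cite{LSM}. On $\ell^2(\Z)$ the one-particle Hamiltonian is $(\mathsf{h}u)(m)=-u(m-1)-u(m+1)$, with symbol $-2\cos p$. Let $P$ be its spectral projection onto the negative energies, and let $u_Y$ denote the translate of $u$ by $Y$.

\begin{lem}[Ground state energies]\label{lem:ring}
Consider free fermions on a ring of even length $n$ with an arbitrary flux. Their ground state energy, including $2/\pi$ per site, lies in $[-3/n,3/n]$. Consequently, the XX energy of a finite string is at least $-3/2$. The ground state energy of an open chain is at least $-C$, and it is at most $5/2$ if the length is even.
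\end{lem}
\begin{proof}
The energy is the sum of
\[
\frac2\pi-2\max(\cos p,0)=-\cos p-\frac4\pi\sum_{k\ge1}\frac{(-1)^{k-1}\cos2kp}{4k^2-1}
\]
over $n$ equally spaced momenta. Only harmonics divisible by $n$ survive. The sum is thus at most $\frac{4n}\pi\sum_{j\ge1}(n^2j^2-1)^{-1}<3/n$ in absolute value.

Describe a finite string by its occupation numbers and the position of its upper end. Only the upper rung changes this position. A Fourier transform in the position and the Jordan--Wigner transformation give a ring with flux in each parity sector. An open chain differs from a ring by one bond of norm $1$, and by one further site if its length is odd.
\end{proof}

\begin{lem}[Chains of bounded energy]\label{lem:fermi}
Let $0\le\Gamma\le1$ be a two-point operator on $\ell^2(\Z)$ for which the XX energy of the sites $0\le m<n$ is bounded uniformly in $n$. Then
\[
\frac1n\sum_{Y=1}^n\langle u_Y,\Gamma u'_Y\rangle\longrightarrow\langle u,Pu'\rangle\qquad\text{for all }u,u'\in\ell^2(\Z).
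\]
The analogous statement holds for the negative half-line. If in addition $[\Gamma,\mathsf{h}]=0$, then $\Gamma=P$.
\end{lem}
\begin{proof}
Every weak limit point of the averaged translates of $\Gamma$ is a Fourier multiplier $G$ with $0\le G\le1$ and $\int(-2\cos p)\,G(p)\,\frac{dp}{2\pi}\le-\frac2\pi$. The only such function is the indicator of $\cos p>0$.

If $\Gamma$ commutes with $\mathsf{h}$, it acts as a $2\times2$ matrix on each pair of momenta $\pm p$. Averaging over translations removes the off-diagonal entries. The diagonal entries are therefore both $0$ or both $1$, and $0\le\Gamma\le1$ forces the off-diagonal entries to vanish.
\end{proof}

The last lemma removes a long piece from a line at a small cost.

\begin{lem}[Excision of a ring]\label{lem:excise}
Let $\ell\ge4$ be even, $Y\ge1$ and $L=Y+\ell$. Let $h$ be the XX energy of the sites $-L-1,\dots,L$. Let $h'$ be the XX energy of the chain in which the $2L$ inner sites are replaced by $\ell$ new sites. There are finitely many operators $G_i$ from the inner sites to the new sites with
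\[
\sum_iG_i^*G_i=1,\qquad\sum_iG_i^*h'G_i\le h+C/\ell .
\]
\end{lem}
\begin{proof}
For $0\le j<\ell$ put $a_j=c_{-L+j}$ and $b_j=c_{Y+j}$. For $s=\pm1$ let $\theta_j=s\pi j/(2\ell-2)$ and
\[
\alpha_j=\cos\theta_j\,a_j+\sin\theta_j\,b_j,\qquad\beta_j=-\sin\theta_j\,a_j+\cos\theta_j\,b_j .
\]
Then $\alpha_0=a_0$, $\beta_0=b_0$, $\alpha_{\ell-1}=sb_{\ell-1}$ and $\beta_{\ell-1}=-sa_{\ell-1}$. Let $h_s^{\rm line}$ be the energy of the fermion chain $c_{-L-1},\alpha_0,\dots,\alpha_{\ell-1},c_L$, with the sign $s$ on its last bond. Let $h_s^{\rm ring}$ be the energy of the ring $c_{-Y},\dots,c_{Y-1},\beta_0,\dots,\beta_{\ell-1}$, closed with the sign $-s$.

The sum $h_s^{\rm line}+h_s^{\rm ring}$ differs from $h$ only on the bonds between $j$ and $j+1$. There the pair $(a,b)$ is rotated by the relative angle $\theta_1$. The terms proportional to $\sin\theta_1$ cancel in the average over $s$. The rest has norm at most $C\ell(1-\cos\theta_1)\le C/\ell$. Since $h_s^{\rm ring}\ge-3/\ell$ by Lemma~\ref{lem:ring},
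\[
\tfrac12\big(h_+^{\rm line}+h_-^{\rm line}\big)\le h+C/\ell .
\]

Now choose $s$ at random. Apply the number conserving quasi-free unitary that takes the ring modes to the first $2Y+\ell$ inner sites and the $\alpha_j$ to the last $\ell$. It is even, so it acts only on the inner spins. Measure the occupation numbers of the first $2Y+\ell$ inner sites and discard these sites. Given the outcome, $h_s^{\rm line}$ has become $h'$, up to known signs on the two outer bonds.

Let $n_j$ be the occupation numbers of the new sites. Conjugation with $\prod_j(-1)^{n_j}$ reverses both signs. Conjugation with $\exp(\pm\I\pi\sum_jjn_j/(\ell-1))$ reverses only the right one, and on average over $\pm$ it changes the inner bonds by at most $C/\ell$ in norm. So the signs can be corrected at a cost of $C/\ell$. The Kraus operators of this procedure are the $G_i$.
\end{proof}

\section{Surgery on marked strings}\label{app:surgery}

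We prove Proposition~\ref{prop:surgery}. Each surgery acts on finitely many numbered strings in finitely many rows, and its cost is computed in the free picture.

\subsection{Two cutoffs}

A string with number $k>0$ may be arbitrarily far away or missing. To obtain local operators, we multiply the weight by the indicator $Z$ that row $0$ has no vertex within distance $D'$ of a point $X$. Strings that cross row $0$ to the right of $X$ are treated as missing, and we do nothing to missing strings. Moves within $\{Z=1\}$ respect this convention.

Strings have slope at most one. For large $D'$ the strings on the two sides of $X$ therefore stay far apart in the rows concerned, and the surgery changes their mutual repulsion by an arbitrarily small amount. With all other parameters fixed, \eqref{eq:sparse} allows us to let $X\to\infty$ so that $\Dir(Z)\to0$ and $\PP(Z=1)\to1$. Each of the finitely many strings involved is eventually to the left of $X$ or is really missing. The bounds for finite $X$ thus converge to the ones written below. We take this limit first and suppress it from now on.

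The second cutoff isolates strings in distant rows. Consider finitely many numbered strings and a set of rows of fixed size whose distance from row $0$ is at least $Y$. Let $g_Y$ indicate that in these rows no other vertex lies within distance $D$ of any of the strings. If $g_Y=0$, or if a move changes $g_Y$, then some $\rho_k(y)$ in these rows is at least $\e^{-D-2}$. Once we know that $\chi\rho_k$ is integrable, it follows for each fixed $D$ that
\begin{equation}\label{eq:isolate}
\Dir_\chi(g_Y)+\EE[\chi(1-g_Y)]\longrightarrow0\qquad\text{as }Y\to\infty .
\end{equation}

\subsection{Deletion}

Use the weight $\chi$ and erase the links of string $k$ in the rows $-L\le y<L$, with one operator for each possible erased piece $\tau$. As in step (b) of the proof of Theorem~\ref{thm:unique}, the moves of vertices that are not on $\tau$ contribute as before. The moves of vertices on $\tau$ are lost. At most two new ends appear. Their positions are fixed by $\tau$, so their moves do not contribute.

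Split the two legs of $\tau$ at row $0$, and let $h^{(j)}$ be the XX energies of the resulting open chains, of which there are at most four. The lost moves and the link terms of $\tau$ add up to $\sum_jh^{(j)}$, apart from a bounded number of bonds. Hence
\[
-\Dir(\chi)\le\Delta\le C\,\EE\chi-\sum_j\langle\chi\Omega,h^{(j)}\chi\Omega\rangle-\sum_{|y|<L}\EE[\chi\rho_k(y)] .
\]
Each $h^{(j)}$ is bounded below by $-C$, and $L$ is arbitrary. This proves part 1.

The same computation applies to any weight $f\le\chi$. It shows that a deletion raises the terms of $H$ other than $V$ by at most $C\,\EE\chi$.

\subsection{Retraction}

In situation (H) the marked string is almost surely infinite, and we number its ladder as in the proof of Lemma~\ref{lem:lone}. Its links in the rows $0\le y<L$ occupy the sites $-L\le m<L$. Apply the operators $G_i$ of Lemma~\ref{lem:excise} to these sites, keeping the vertices in the rows $y\ge L$ fixed. The shortened line is the ladder of a string whose lower end lies in row $Y+\ell/2$. Its new vertices are within distance $2\ell$ of the old ones.

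We use the weight $\chi g_Y$ for the rows $Y\le y\le L$. Given $\ell$, we choose $D$ so large that the result is admissible and the new vertices have total repulsion at most $1/\ell$.

The shortened string no longer meets row $0$, so we need a new way to identify it. We include in the weight the condition that row $L$ has no vertex within distance $1$ of a point $X'$ far to the left. We also record, in the index of the surgery, the rank of the string in row $L$ counted from $X'$. Moves conserve this rank, so recording it costs nothing. The free picture then applies to the outputs as well as the inputs. By \eqref{eq:sparse}, the effect of the extra condition can be made arbitrarily small.

The number of ends is unchanged, and the vertices of the string in the rows $y<Y$ have disappeared. Lemmas~\ref{lem:cost} and~\ref{lem:excise} give
\[
\sum_{0\le y<Y}\EE[\chi g_Y\rho_0(y)]\le\frac C\ell\,\EE\chi+C\,\Dir(\chi)+C\,\Dir_\chi(g_Y).
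\]
Let $Y\to\infty$, using part 1 and \eqref{eq:isolate}, and then let $\ell\to\infty$. This proves part 2.

\subsection{Translation}

Let $\eta>0$. The spectrum of $\mathsf{h}$ extends to both sides of $0$. So there are unit vectors $u^\pm$, supported in an interval $[1,\ell-1]$, with
\[
\|\mathsf{h}u^\pm\|\le\eta,\qquad\langle u^+,Pu^+\rangle\le\eta,\qquad\langle u^-,(1-P)u^-\rangle\le\eta .
\]
Let $c_k$ denote the fermions on the first leg of string $k$, put $U=\sum_ks_k$, and define
\[
B:=\prod_{k\notin S}\ \prod_{j=1}^{s_k}c_k^*\big(u^+_{-Y-(j+1)\ell}\big)\,c_k\big(u^-_{Y+j\ell}\big).
\]
This operator conserves the particle number on each leg. It translates string $k$ by $s_k$ in the rows $|y|\le Y$. Otherwise it affects only the two \emph{zones} $Y<|y|\le Y+(U+1)\ell$, where it displaces vertices by at most $(U+1)\ell$.

The modes on each string have disjoint supports, so $\Pi:=B^*B$ is a projection. It commutes with all positions outside the zones. In the free picture, the commutators of $B$ and $\Pi$ with $\sum_kh_k$ have norm at most $4U\eta$. Moreover, $1-\Pi$ is bounded by the sum of the occupation numbers of the modes $u^+$ and of the hole numbers of the modes $u^-$. By part 1 and Lemma~\ref{lem:fermi}, there are arbitrarily large $Y$ with
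\begin{equation}\label{eq:Pi}
\|(1-\Pi)\chi\Omega\|^2\le3U\eta\,\EE\chi .
\end{equation}

We use the weight $\chi f_Yg_Y$, where $g_Y$ isolates the strings $1,\dots,m$ in the zones. First we erase the strings in $S$ in the rows $-L\le y<L$, with $L$ beyond the zones. Then we apply the pair of operators $B$ and $1-\Pi$. For large $D$ all outputs are admissible, and the repulsion of the modified strings in the zones is at most $\eta$. The numbering in row $0$ identifies the strings in the output.

Let $G_Y$ be $f_Y^2$ times the contribution of the rows $|y|\le Y$ to $V(\sigma)-V(\sigma^*)$. It commutes with $\Pi$. On the branch $B$, the repulsion in these rows changes as it does under $\sigma\mapsto\sigma^*$. On the branch $1-\Pi$, and in the rows beyond the zones, it can only decrease. With $\psi:=\chi g_Y\Omega$, Lemma~\ref{lem:cost} gives
\[
\langle\psi,\Pi\,G_Y\psi\rangle\le C\Big(\big(|S|+(U+1)\eta\big)\,\EE\chi+\Dir(\chi)+\Dir_\chi(f_Y)+\Dir_\chi(g_Y)\Big).
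\]

It remains to remove $\Pi$. We have $|G_Y|\le G:=(1+\e^{U})\sum_{k=1}^m\rho_k$, and $\chi G$ is integrable by part 1. For every $A>0$,
\[
|\langle\psi,(1-\Pi)G_Y\psi\rangle|\le A\,\|(1-\Pi)\psi\|\,\|\psi\|+\EE[\chi G\,1_{G>A}] .
\]
Let $Y\to\infty$ along values that satisfy \eqref{eq:Pi}, using \eqref{eq:isolate} and dominated convergence. Then let $\eta\to0$, and finally let $A\to\infty$. This proves part 3.\qed

\end{document}
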